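\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref, enumitem}
\usepackage[centering]{geometry}

\newcommand{\dd}{\, d}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{The variance of closed geodesics beyond the exponent $5/12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

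\begin{document}

\begin{abstract}
We prove de Faveri's conjectured asymptotic for the variance of closed geodesics of discriminant $D$ in random annuli on the modular surface, for every annulus of outer radius at most $D^{-31/81-\delta}$. It was known for radii up to $D^{-5/12-\delta}$, and only for annuli that are not thin. If $D$ has no large prime factor, we reach the exponent $1/3$, past which the problem implies sub-Weyl subconvexity. The main input is a first moment bound for quadratic twists of Maa{\ss} forms, which improves on the Weyl bound on average over a small family.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma := \PSL_2(\Z)$, let $D>1$ be a squarefree fundamental discriminant, and let $\chi = \chi_D$ be the primitive quadratic character modulo $D$. Each $\Gamma$-orbit of integral binary quadratic forms of discriminant $D$ determines an oriented closed geodesic on $\Gamma\backslash\H$. We write $\Lambda_D$ for the set of these geodesics. By the class number formula, their total length is
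\begin{equation*}
    \mathcal{L} := \sum_{\mathcal{C}\in\Lambda_D} \ell(\mathcal{C}) = 2\sqrt{D}L(1,\chi).
\end{equation*}

Duke \cite{Duke}, building on Iwaniec \cite{Iwa}, proved that $\Lambda_D$ equidistributes with respect to the hyperbolic measure $\mu$ as $D\to\infty$. Equidistribution in shrinking balls was obtained by Humphries \cite{Hum} from the work of Young \cite{Young}. At smaller scales one chooses the center at random, as Bourgain, Rudnick, and Sarnak \cite{BRS} did for lattice points on the sphere. If $A_{r,R}(w)$ is the annulus with center $w$ and radii $0 \leq r<R$, the quantity of interest is
\begin{equation*}
    \Var(r,R;\Lambda_D) := \frac{1}{\mu(\Gamma\backslash\H)}\int_{\Gamma\backslash\H}\left(\sum_{\mathcal{C}\in\Lambda_D}\ell(\mathcal{C}\cap A_{r,R}(w)) - \frac{\mu(A_{r,R})}{\mu(\Gamma\backslash\H)}\mathcal{L}\right)^2 d\mu(w).
\end{equation*}

Humphries and Radziwi{\l}{\l} \cite{HR} gave upper bounds for this variance. Guided by a random model, de Faveri \cite[Conjecture 1]{dF} then predicted that for $0\leq r<R\leq D^{-\delta}$,
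\begin{equation}\label{conj_eq}
    \Var(r,R;\Lambda_D) \sim \frac{64\sqrt{D}L(1,\chi)R^3}{\pi}\mathbf{G}\left(\frac{r}{R}\right), \qquad \mathbf{G}(w) := \frac{3}{4}\int_{-1}^1\left(\sqrt{1-t^2}-\sqrt{(w^2-t^2)_+}\right)^2 dt.
\end{equation}
He proved this when $R\leq D^{-5/12-\delta}$ and $R-r\gg R$ \cite[Theorem 2]{dF}, and we know of no later improvement. He also observed that an exponent smaller than $1/3$ would give a sub-Weyl bound for quadratic twists of a fixed Maa{\ss} form. We enlarge the range of $R$ and remove the condition on $R-r$. For balls, where $\mathbf{G}(0)=1$, the result reads as follows.

\begin{corollary}\label{main_cor}
    Fix $\delta>0$. As $D\to\infty$ through squarefree fundamental discriminants, we have
    \begin{equation*}
        \Var(0,R;\Lambda_D)\sim\frac{64\sqrt{D}L(1,\chi)R^3}{\pi}
    \end{equation*}
    uniformly for $0<R\leq D^{-\frac{31}{81}-\delta}$. If $D$ has no prime factor larger than $D^{\delta}$, the same holds for $0<R\leq D^{-\frac13-\delta}$.
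\end{corollary}

This is the case $r=0$ of Theorem \ref{main_thm}, which proves \eqref{conj_eq} in the same ranges of $R$ for all $0\leq r<R$, with a power saving in the error term. For comparison, $5/12 = 0.4166\ldots$ and $31/81=0.3827\ldots$. We do not reach $1/3$ for general $D$, and the full conjecture remains open (see Section \ref{limitations_section}).

The exponent $5/12$ comes from the moment of $L(\frac12,f)L(\frac12,f\otimes\chi)$ over Maa{\ss} forms $f$ for $\Gamma$ with $t_f\asymp D^{1/12}$. There the bound deduced from the cubic moment of Conrey--Iwaniec \cite{CI} and Young \cite{Young} meets the bound of \cite{HR}. We improve on both by treating the first moment of $L(\frac12,f\otimes\chi)$ alone (Theorem \ref{first_thm}), and restoring the factor $L(\frac12,f)$ with H\"older's inequality (Theorem \ref{mixed_thm}).

For the first moment we use Iwaniec's device \cite{Iwa} of viewing a form of level one as an oldform of level $q$ and averaging over $q$. It was carried over to Maa{\ss} forms by Duke \cite{Duke}, and versions with a spectral average appear in \cite{AA, AD}. The device suits our problem because it applies to all forms of level one at once. It leads to sums of Kloosterman fractions $e(D\overline{m}/a)$ in which $m$ has a divisor of any convenient size. For arbitrary coefficients, the bounds of \cite{DFI, BC, Pas} save at most $N^{1/12}$ when both variables have size $N$, and we need about $N^{0.15}$. In the unbalanced ranges we argue as in \cite{Iwa}. In the central range we use Lemma \ref{switch_lemma}, which combines the $q$-analogue of van der Corput's method \cite{HB}, a switch to the complementary divisor as in \cite{DFI}, and the large sieve.

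To pass from moments to the variance, we compare each annulus with a ball of radius $D^{-1/4}$. The ball is handled spectrally. The difference is handled by counting pairs of nearby geodesics, as in Linnik's basic lemma \cite{ELMV}. This avoids the Bessel function analysis of \cite{dF} and is insensitive to the width of the annulus.

\section{Background and notation}

\subsection{Conventions}

As in \cite{HR, dF}, lengths are counted with multiplicity: $\ell(\mathcal{C}\cap A_{r,R}(w))$ is the integral over $z\in\mathcal{C}$ of $|\{\gamma\in\Gamma: r\leq\rho(z,\gamma w)\leq R\}|$, where $\rho$ is the hyperbolic distance. The number $\eps>0$ is small and fixed, and implied constants may depend on it. We write $A\lesssim B$ for $A\ll D^{O(\eps)}B$, with an absolute constant in the exponent. We write $n\sim N$ for $N<n\leq 2N$, and $e(x):=e^{2\pi ix}$. A star on a sum restricts it to reduced residues or to primitive characters. We fix a smooth function $W\geq0$ that is supported on $[\frac12,3]$ and equals $1$ on $[1,2]$. Finally, $P_D$ is the largest prime factor of $D$, and
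\begin{equation*}
    R_D := \max\left\{D^{-\frac{31}{81}},\ (DP_D)^{-\frac13}\right\}.
\end{equation*}

\subsection{Moments of $L$-functions}

We treat the discrete and continuous spectra of $\Gamma\backslash\H$ together. For a Hecke--Maa{\ss} cusp form $f$ with spectral parameter $t_f$, let $L(f):=L(\frac12,f)$ and $L(f\otimes\chi):=L(\frac12,f\otimes\chi)$. For the Eisenstein series $f$ with parameter $t_f=t\in\R$, let $L(f):=|\zeta(\frac12+it)|^2$ and $L(f\otimes\chi):=|L(\frac12+it,\chi)|^2$. These numbers are nonnegative. Indeed, by Guo \cite{Guo}, every cuspidal automorphic representation of $\mathrm{PGL}_2$ has a nonnegative central value.

Let $d\nu(f)$ be the measure with mass $1/L(1,\sym^2f)$ at each cusp form and density $dt/(2\pi|\zeta(1+2it)|^2)$ on the continuous spectrum. For $T\geq1$, put
\begin{equation*}
    \M_k(T):=\int_{|t_f|\leq T}L(f\otimes\chi)^k\dd\nu(f), \qquad \M(T):=\int_{|t_f|\leq T}L(f)L(f\otimes\chi)\dd\nu(f).
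\end{equation*}

\begin{lemma}[Known bounds]\label{known_lemma}
    For $T\geq1$ we have
    \begin{gather}
        \M_3(T)\ll (DT^2)^{1+\eps}, \qquad \int_{|t_f|\leq T}L(f)^4\dd\nu(f)\ll T^{2+\eps}, \qquad L(f)\ll(1+|t_f|)^{\frac13+\eps}, \label{known_eq}\\
        \M(T)\ll (DT)^\eps\min\left\{D^{\frac13}T^2,\ D^{\frac12}+T^2\right\}. \label{HR_eq}
    \end{gather}
    Moreover, $L(\frac12+it,\psi)\ll(q(1+|t|))^{\frac16+\eps}$ for every character $\psi$ modulo $q$.
\end{lemma}

The cubic moment is \cite[Theorem 1.1]{Young}, together with \cite{CI} for bounded $t_f$ and \cite{HL} for the weights. The other two bounds in \eqref{known_eq} are \cite[Theorem 3.4]{Mot} and \cite{Ivic} for cusp forms, and are classical for $\zeta$. The bound \eqref{HR_eq} is \cite[Proposition 2.35 (1)]{HR}, summed over dyadic ranges. The last assertion is \cite[Theorem 1.1]{PY}.

The next statement follows from the spectral expansion \cite[Lemma 2.20]{HR} and the bounds for its weights in \cite[Lemmas 2 and 9]{dF}.

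\begin{lemma}[Spectral bound for balls]\label{spectral_lemma}
    For $0<\rho\leq1$,
    \begin{equation*}
        \Var(0,\rho;\Lambda_D)\ll\sqrt{D}\int\frac{L(f)L(f\otimes\chi)}{1+|t_f|}\min\left\{\rho^4,\frac{\rho}{|t_f|^3}\right\}d\nu(f).
    \end{equation*}
\end{lemma}

\subsection{Exponential sums and the large sieve}

Let $V$ be a fixed smooth function with compact support in $(0,\infty)$. Let $Y_0,t\in\R$ and $Y:=1+|Y_0|$. Then
\begin{equation}\label{osc_eq}
    \left|\int_0^\infty V(x)e\left(\frac{Y_0}{x}-tx\right)dx\right|+\left|\int_0^\infty V(x)e\left(\frac{Y_0}{x}\right)x^{-it}\frac{dx}{x}\right|\ll\Omega_Y(t):=\frac{1}{\sqrt{Y}}\left(1+\frac{|t|}{Y}\right)^{-3}.
\end{equation}
For $|t|\ll Y$ this is the second derivative test, applied in the variables $x$ and $\log x$ respectively. For larger $|t|$ it follows by integrating by parts.

\begin{lemma}[Incomplete Kloosterman sums]\label{weil_lemma}
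    For integers $c\geq1$ and $h$, and for $N>0$ and $Y_0\in\R$,
    \begin{equation*}
        \sum_{(n,c)=1}W\left(\frac{n}{N}\right)e\left(\frac{h\overline{n}}{c}+\frac{Y_0N}{n}\right)\ll\frac{N}{c}(h,c)+c^{\frac12+\eps}(1+|Y_0|)^{\frac12}.
    \end{equation*}
\end{lemma}

\begin{proof}
By Poisson summation and \eqref{osc_eq}, the sum is $\ll\frac{N}{c}\sum_{l\in\Z}|S(h,l;c)|\Omega_Y(lN/c)$. We use $|S(h,0;c)|\leq(h,c)$ for $l=0$, and Weil's bound $|S(h,l;c)|\leq\tau(c)(l,c)^{1/2}c^{1/2}$ for $l\neq0$.
\end{proof}

\begin{lemma}[Hybrid large sieve]\label{sieve_lemma}
    For $U,J,Y\geq1$ and complex numbers $(c_a)_{a\leq N}$,
    \begin{equation*}
        \sum_{\substack{u\leq U,\ j\leq J\\(u,j)=1}}\ \sumstar_{\psi\bmod u}\ \sumstar_{k\bmod j}\int_{-Y}^Y\bigg|\sum_{a\leq N}c_a\psi(a)e\left(\frac{ak}{j}\right)a^{it}\bigg|^2dt\ll(UJ)^\eps(U^2J^2Y+N)\norm{c}_2^2.
    \end{equation*}
\end{lemma}

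\begin{proof}
Gauss sums and orthogonality give $\sum^*_{\psi}|\sum_a b_a\psi(a)|^2\leq\sum^*_{l\bmod u}|\sum_ab_ae(al/u)|^2$ for any sequence $(b_a)$. The fractions $l/u+k/j$ are the reduced fractions with denominator $uj$, and each denominator occurs $\ll(UJ)^\eps$ times. We conclude with Gallagher's lemma \cite[Theorem 1]{Gal} and the additive large sieve.
\end{proof}

\section{Estimates for sums of Kloosterman fractions}\label{fractions_section}

\subsection{Definitions}

Let $\vartheta\neq0$ be an integer and let $A,U,V\geq\frac12$, with all four numbers $\ll D^2$ in absolute value. Let $\alpha,\beta,\gamma$ be sequences supported on integers coprime to $\vartheta$. Assume that $|\beta_u|,|\gamma_v|\leq1$ and that $\beta$ is supported on squarefree integers. We consider
\begin{equation*}
    \T:=\underset{(a,uv)=1}{\sum_{a\sim A}\sum_{u\sim U}\sum_{v\sim V}}\alpha_a\beta_u\gamma_v\,e\left(\frac{\vartheta\,\overline{uv}}{a}\right), \qquad M:=UV, \qquad y:=1+\frac{|\vartheta|}{AM}.
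\end{equation*}
We say that $\E$ is \emph{admissible} if $|\T|^2\lesssim\norm{\alpha}_2^2AM^2\E$. Trivially $\E=1$ is admissible.

\subsection{Bounds from the Weil estimate}

The argument in this subsection is that of \cite{Iwa}.

\begin{lemma}\label{cauchy_lemma}
    Both of the following are admissible:
    \begin{equation*}
        \E_1:=\frac1U+\frac1A+\frac{A^{1/2}U}{M}, \qquad \E_2:=\frac1U+\frac{(yUM)^{1/2}}{A}.
    \end{equation*}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation*}
    |\T|^2\ll\norm{\alpha}_2^2V\sum_{\substack{a\sim A,\ v\sim V\\(a,v)=(av,\vartheta)=1}}\bigg|\sum_{(u,a)=1}\beta_u\,e\left(\frac{\vartheta\,\overline{uv}}{a}\right)\bigg|^2.
\end{equation*}
After expanding the square, the phase is $e(h\,\overline{u_1u_2v}/a)$ with $h:=\vartheta(u_2-u_1)$. In both arguments below, the terms $u_1=u_2$ contribute $\ll\norm{\alpha}_2^2AM^2/U$.

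For $\E_1$, before expanding we drop the condition $(v,\vartheta)=1$ and majorize the sum over $v$ using $W(v/V)$. For $u_1\neq u_2$, Lemma \ref{weil_lemma} bounds that sum by $\lesssim(u_1-u_2,a)V/A+A^{1/2}$. The greatest common divisor is $\lesssim1$ on average over $a\sim A$. So these terms contribute $\lesssim\norm{\alpha}_2^2VU^2(V+A^{3/2})$, as required.

For $\E_2$ we treat the sum over $a$ in the same way. With $c:=u_1u_2v$, reciprocity turns the phase into $e(-h\overline{a}/c+h/(ac))$. For $u_1\neq u_2$ we have $(h,c)\leq U$ and $|h|/(Ac)\ll y$. Lemma \ref{weil_lemma} then bounds the sum over $a$ by $\lesssim A/M+(yUM)^{1/2}$, and the result follows.
\end{proof}

\subsection{A bound from the large sieve}

When $A=M$ and $y\ll1$, the next lemma with $U=A^{2/5}$ saves $A^{1/5}$ in $\T$.

\begin{lemma}\label{switch_lemma}
    The quantity
    \begin{equation*}
        \E_3:=\frac1U+\frac{M}{AU}+\frac{y^{1/2}U^{3/2}}{M}
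    \end{equation*}
    is admissible.
\end{lemma}

\begin{proof}
We may assume that $V\leq A$. Throughout, $u\sim U$ is squarefree and coprime to $\vartheta$. Suppose that $a$ and $a'$ are coprime to $uv$ and that $a'-a=jv$. Reciprocity and the congruence $\overline{a}-\overline{a'}\equiv jv\,\overline{aa'}\pmod{uv}$ give
\begin{equation}\label{kernel_eq}
    e\left(\frac{\vartheta\,\overline{uv}}{a}-\frac{\vartheta\,\overline{uv}}{a'}\right)=e\left(-\frac{\vartheta j\,\overline{aa'}}{u}+\frac{\vartheta j}{uaa'}\right)=:\mathcal{K}_{u,j}(a,a').
\end{equation}
The point is that $v$ does not appear on the right.

The kernel $\mathcal{K}_{u,j}(a,a')$ makes sense whenever $(aa',u)=1$. It is positive semidefinite on the integers coprime to $u$ in any class modulo $v$, whether or not the class is reduced. To see this, fix such an integer $a_0$ in the class and put $x(a):=(a_0-a)/(vaa_0)$. This rational number has denominator coprime to $u$, and $j/(aa')=x(a)-x(a')$. Hence the kernel has the form $\phi(a)\overline{\phi(a')}$.

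We split the sum over $a$ in $\T$ into classes modulo $v$. We then apply the Cauchy--Schwarz inequality to the $O(UV^2)$ triples consisting of $u$, $v$, and a class. By positivity we may add the classes that are not reduced and insert the weight $W(v/V)$. The terms with $j=0$ are estimated trivially. In the others we eliminate $v=(a'-a)/j$. This gives
\begin{equation}\label{switch_eq}
    |\T|^2\ll UV^2\Big(UV\norm{\alpha}_2^2+\sum_J|\mathcal{O}(J)|\Big),
\end{equation}
where $J$ runs over powers of $2$ with $\frac12\leq J\ll A/V$, and
\begin{equation*}
    \mathcal{O}(J):=\sum_{u}\sum_{|j|\sim J}\ \sum_{\substack{a\equiv a'\bmod j\\(aa',u)=1}}\alpha_a\overline{\alpha_{a'}}\,W\left(\frac{a'-a}{jV}\right)\mathcal{K}_{u,j}(a,a').
\end{equation*}

We separate $a$ from $a'$ in four steps.
\begin{enumerate}[label=(\roman*), leftmargin=*]
    \item Fourier inversion writes the weight $W$ as $\int w_j(\xi)e(\xi(a'-a)/(JV))\dd\xi$, with $w_j(\xi)\ll(1+|\xi|)^{-2}$ uniformly for $|j|\sim J$.
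    \item Let $Y:=1+|\vartheta|J/(UA^2)$, so that $Y\ll y$. For $a,a'\sim A$, Mellin inversion and \eqref{osc_eq} write $e(\vartheta j/(uaa'))$ as $\int\omega_{u,j}(t)(aa')^{it}\dd t$, with $\omega_{u,j}(t)\ll\Omega_Y(t)$.
    \item We detect the congruence with $|j|^{-1}\sum_{k\bmod j}e(k(a-a')/j)$.
    \item Let $u_0:=(u,j)$. The factor $e(-\vartheta j\,\overline{aa'}/u)$ has exact denominator $u/u_0$, and we expand it in characters of $aa'$ modulo $u/u_0$. Write $u=u_0u_1u_2$, where $u_2$ is the conductor of the character. Its coefficient has absolute value $u_2^{1/2}/\varphi(u_1u_2)\lesssim u_1^{-1}u_2^{-1/2}$. Note that $(u_2,j)=1$.
\end{enumerate}
For a primitive character $\psi$ modulo $u_2$, put
\begin{equation*}
    S(\psi,\theta,t):=\sum_{(a,u_0u_1)=1}\alpha_a\,e\left(-\frac{\xi a}{JV}\right)\psi(a)e(a\theta)a^{it}.
\end{equation*}
The separated sums over $a$ and $a'$ are $S(\psi,k/j,t)$ and the conjugate of $S(\overline{\psi},k/j,-t)$. Therefore
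\begin{equation*}
    \mathcal{O}(J)\lesssim\sup_\xi\sum_{u_0u_1\leq2U}\ \sum_{u_2\sim U/u_0u_1}\frac{1}{u_1u_2^{1/2}}\sum_{\substack{j\sim J,\ u_0\mid j\\(j,u_2)=1}}\frac1j\sum_{k\bmod j}\ \sumstar_{\psi\bmod u_2}\int_\R\Omega_Y(t)\left|S\left(\psi,\frac kj,t\right)\right|^2dt.
\end{equation*}

A reduced fraction with denominator $j_1$ equals some $k/j$ only if $j_1\mid j$. Its total weight in the sum over $j$ is thus $\ll1/[u_0,j_1]\leq\min\{1/j_1,1/u_0\}$. Fix $u_0$ and $u_1$, and write $U_2:=U/(u_0u_1)\geq\frac12$. By Lemma \ref{sieve_lemma}, the terms with $j_1\sim J_1\leq J$ contribute
\begin{equation*}
    \lesssim\frac{\min\{1/J_1,1/u_0\}}{u_1(U_2Y)^{1/2}}\left(U_2^2J_1^2Y+A\right)\norm{\alpha}_2^2\ll\left(\frac{y^{1/2}U^{3/2}J}{u_0^{3/2}u_1^{5/2}}+\frac{A}{u_0u_1}\right)\norm{\alpha}_2^2.
\end{equation*}
Summing over $u_0$, $u_1$, and dyadic $J_1$ gives $\mathcal{O}(J)\lesssim(y^{1/2}U^{3/2}A/V+A)\norm{\alpha}_2^2$. Inserting this into \eqref{switch_eq} proves the lemma.
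\end{proof}

\section{The first moment of quadratic twists}

The cubic moment gives $\M_1(T)\lesssim D^{1/3}T^2$. The first bound below is smaller than this once $T>D^{4/81}$.

\begin{theorem}\label{first_thm}
    We have
    \begin{align}
        \M_1(T)&\ll D^\eps\left(D^{\frac{13}{31}}T^{\frac{8}{31}}+D^{\frac{17}{42}}T^{\frac37}\right) &&\text{for }1\leq T\leq D^{\frac16}, \label{first_general_eq}\\
        \M_1(T)&\ll D^\eps(DP_D)^{\frac13}T^{\frac23} &&\text{for }1\leq T\leq D^{\frac14}. \label{first_smooth_eq}
    \end{align}
\end{theorem}

In this section $1\leq T\leq D^{1/4}$ and $X:=D/T^2$.

\subsection{Choice of test function}

Fix an integer $B$ that is large in terms of $\eps$, and define
\begin{equation*}
    h(t):=\frac{e^{-t^2/T^2}}{T^{2B+1}\,t\tanh(\pi t)}\prod_{j=0}^B(t^2+j^2), \qquad g(u):=\int_\R h(t)\,t\tanh(\pi t)\,e^{2itu}\dd t.
\end{equation*}
The function $h$ is even, holomorphic for $|\Im t|<1$, and nonnegative on $\R\cup[-\frac i2,\frac i2]$. It is $\gg1$ for $T/2\leq|t|\leq T$, and also for $|t|\leq2$ if $T\leq2$. Both bounds in Theorem \ref{first_thm} increase with $T$, so it suffices to prove them for
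\begin{equation*}
    \M_h:=\int h(t_f)L(f\otimes\chi)\dd\nu(f).
\end{equation*}

We have $g(u)=T^2G(Tu)$, where $G(u)$ is $e^{-u^2}$ times an even polynomial of degree $2B+2$ with bounded coefficients. For $\Re w\geq0$ and real $\xi\neq0$, put
\begin{equation*}
    \Phi(w):=\frac{\sqrt{2w}}{\pi^2}\int_\R g(u)e^{-2\pi w\sinh^2u}\dd u, \qquad \Psi(\xi):=T^{-2}\Phi\left(\frac{iT^2}{\xi}\right).
\end{equation*}

\begin{lemma}\label{weight_lemma}
    We have $\Phi(w)\ll T^2(|w|/T^2)^{B+\frac32}$. In particular $\Psi(\xi)\ll|\xi|^{-B-\frac32}$. Moreover, $\Psi^{(k)}(\xi)\ll_k1$ for every $k\geq0$.
\end{lemma}

\begin{proof}
The entire function $h(t)\,t\tanh(\pi t)$ vanishes at $t=ij$ for $|j|\leq B$. By Fourier inversion, $g$ is orthogonal to $\cosh(2ju)$, and hence to $\sinh^{2j}u$, for $0\leq j\leq B$. The first claim now follows from Taylor's theorem and the bound $\int|g(u)|\sinh^{2B+2}u\dd u\ll T^{-2B-1}$.

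Next substitute $s=T\sinh u$, so that $g(u)\dd u=T\widetilde{G}(s)\dd s$ with
\begin{equation*}
    \widetilde{G}(s):=G\left(T\arcsinh\frac sT\right)\left(1+\frac{s^2}{T^2}\right)^{-\frac12}.
\end{equation*}
Since $T\arcsinh(|s|/T)\geq\arcsinh|s|$, the function $\widetilde{G}$ is Schwartz uniformly in $T$. So is its Fourier transform $H$. Parseval's identity gives $\Phi(w)=\pi^{-2}T^2\int H(\eta)e^{-\pi T^2\eta^2/(2w)}\dd\eta$ for $\Re w>0$, and by continuity for imaginary $w\neq0$. Thus $\Psi(\xi)=\pi^{-2}\int H(\eta)e(\eta^2\xi/4)\dd\eta$, which gives the last claim.
\end{proof}

\subsection{Raising the level}

We let $\chi$ vanish on non-integers. For $c\geq1$ and $b\in\Z$, define
\begin{equation*}
    \G(b,c):=\sumstar_{x\bmod c}e\left(\frac{\overline{x}}{c}\right)\chi\left(\frac{b-xD}{c}\right), \qquad \Sigma(q):=\sum_{\substack{c\geq1\\q\mid c}}\ \sum_{b\neq0}\G(b,c)\,e\left(-\frac{D}{bc}\right)\Psi\left(\frac{bc}{X}\right).
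\end{equation*}
Clearly $|\G(b,c)|\leq D$, so the series converges absolutely.

\begin{lemma}\label{level_lemma}
    For every squarefree $q$, the number $\Sigma(q)$ is real and
    \begin{equation*}
        \M_h\prod_{p\mid q}\frac{1}{2(p+1)}\leq\frac{g(0)}{\pi^2}+\frac{T^2}{\sqrt{D}}\Sigma(q).
    \end{equation*}
\end{lemma}

\begin{proof}
Let $\rho_j(n)$ be the coefficient of $\sqrt{y}K_{it_j}(2\pi|n|y)e(nx)$ in the $j$-th element of an orthonormal basis of Maa{\ss} cusp forms for $\Gamma_0(q)$. For $n\geq1$, the Kuznetsov formula \cite[Theorem 16.3]{IK} states that
\begin{equation}\label{kuznetsov_eq}
    \sum_j\frac{\overline{\rho_j(1)}\rho_j(n)}{\cosh(\pi t_j)}h(t_j)+(\text{Eisenstein})=\delta_{n=1}\frac{g(0)}{\pi^2}+\sum_{q\mid c}\frac{S(n,1;c)}{c}\,g^+\left(\frac{4\pi\sqrt{n}}{c}\right),
\end{equation}
where, using \cite[8.411.11]{GR} for the second equality,
\begin{equation*}
    g^+(x):=\frac{2i}{\pi}\int_\R J_{2it}(x)\frac{t\,h(t)}{\cosh(\pi t)}\dd t=\frac{2}{\pi^2}\int_\R\cos(x\cosh u)g(u)\dd u.
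\end{equation*}
The function $g^+$ is smooth with bounded derivatives, and is $\ll_T x^2$ because $\int g=0$. We multiply \eqref{kuznetsov_eq} by $\chi(n)n^{-1/2}e^{-2\pi\omega n}$, sum over $n\geq 1$, and let $\omega\to0^+$.

\smallskip
\noindent\textit{The spectral side.} Let $f$ be a newform of level $q_1\mid q$. For $p\mid q/q_1$, put $\mu_p:=\lambda_f(p)p^{1/2}/(p+1)$, which lies in $(-1,1)$. The forms $f(dz)$ with $d\mid q/q_1$ span the old class of $f$. Up to the factor $\langle f,f\rangle$, their Gram matrix is the tensor product over $p\mid q/q_1$ of the matrices $\left(\begin{smallmatrix}1&\mu_p\\\mu_p&1\end{smallmatrix}\right)$. This is \cite[Lemma 2.4]{ILS}, whose proof applies to Maa{\ss} forms. Normalize $f$ to have norm one at level $q_1$. Inverting the Gram matrix, we find that the class contributes to $\sum_j\overline{\rho_j(1)}\rho_j(n)$ the $n$-th coefficient of the Dirichlet series
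\begin{equation}\label{old_eq}
    |\rho_f(1)|^2L(s,f)\prod_{p\mid q/q_1}\frac{1-\mu_pp^{1/2-s}}{(p+1)(1-\mu_p^2)}.
\end{equation}

The same formula, with $q_1=1$, describes the Eisenstein series. Indeed, the cusps are $1/v$ for $v\mid q$. The $n$-th coefficient of the series attached to $1/v$ is obtained from the one of level one by replacing $\sum_cS(n,0;c)c^{-1-2it}$ with $(q/v)^{-1/2-it}\sum_{(c,q)=v}S(n,0;c)c^{-1-2it}$. Let $\lambda(n):=\sum_{ab=n}(a/b)^{it}$. At $p\mid q$ and $n=p^k$, summing over the cusps replaces the local factor
\begin{equation*}
    |1-p^{-1-2it}|^2\lambda(n)=(1+p^{-1})^2(1-\mu_p^2)\lambda(n)
\end{equation*}
of the level one expression by $p^{-1}\big((1+p^{-1})\lambda(n)-\lambda(p)\lambda(n/p)\big)$. This agrees with \eqref{old_eq}.

Since $q_1$ is squarefree, $\sum_n\lambda_f(n)\chi(n)n^{-s}$ is the automorphic $L$-function of $f\otimes\chi$, and it is entire. By Mellin inversion and the convexity bound, the sum over $n$ tends to the twist of \eqref{old_eq} at $s=\frac12$. It is also bounded polynomially in $t_f$, uniformly in $\omega$, so we may take the limit term by term. We have $L(\frac12,f\otimes\chi)\geq0$ by \cite{Guo}, and
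\begin{equation*}
    \frac{1-\chi(p)\mu_p}{(p+1)(1-\mu_p^2)}\geq\frac{1}{2(p+1)}.
\end{equation*}
Hence all terms are nonnegative, and we keep only those with $q_1=1$. At level one, the measure on the left of \eqref{kuznetsov_eq} is $2\lambda_f(n)h(t_f)\dd\nu(f)$. So the limit of the spectral side is real and at least $\M_h\prod_{p\mid q}(2(p+1))^{-1}$.

\smallskip
\noindent\textit{The geometric side.} Fix $c$. Write $\chi(n)=D^{-1/2}\sum_{l\bmod D}\chi(l)e(ln/D)$ and open the Kloosterman sum. The function $x^{-1/2}e^{-2\pi\omega x}g^+(4\pi\sqrt{x}/c)$, extended by zero to $x\leq0$, is continuous, integrable, and of bounded variation. Poisson summation therefore shows that the contribution of $c$ is
\begin{equation*}
    \frac{1}{\sqrt{D}}\sum_{b\in\Z}\G(b,c)\,\frac1c\int_0^\infty x^{-\frac12}e^{-2\pi\omega x}g^+\left(\frac{4\pi\sqrt{x}}{c}\right)e\left(\frac{bx}{cD}\right)dx.
\end{equation*}
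We insert the second formula for $g^+$ and replace $x$ by $x^2$, which leaves a Gaussian integral. The contribution becomes
\begin{equation*}
    \frac{1}{\sqrt{D}}\sum_{b\in\Z}\G(b,c)e^{-2\pi w}\Phi(w), \qquad w:=\frac{1}{c^2\omega-ibc/D}.
\end{equation*}
The sum $\G(0,c)$ vanishes unless $c=D$, and that single term tends to zero with $\omega$. For $b\neq0$ we have $|w|\leq D/|bc|$ and $w\to iD/(bc)$. By Lemma \ref{weight_lemma} and dominated convergence, the sum over $c$ tends to $T^2D^{-1/2}\Sigma(q)$.
\end{proof}

\subsection{The character sum}

Write $c=c_0m$ with $c_0\mid D^\infty$ and $(m,D)=1$. Put $d:=(c_0,D)$ and $D':=D/d$, so that $(c_0,D')=1$.

\begin{lemma}\label{char_lemma}
    Let $b\neq0$. Then $\G(b,c)=0$ unless $d\mid b$ and the integer $a:=c_0b/d$ is coprime to $mD'$. In that case
    \begin{equation*}
        \G(b,c)\,e\left(-\frac{D}{bc}\right)=\chi(m)\,\G_0(a,m)\,e\left(-\frac{D'\overline{m}}{a}\right).
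    \end{equation*}
    Here $\G_0(a,m)$ depends only on $c_0$, $a$, and $m\bmod c_0$, and $|\G_0(a,m)|\leq\tau(d)d^{1/2}$.
\end{lemma}

\begin{proof}
A nonzero term in $\G(b,c)$ has $b=xD+lc$ with $(x,c)=(l,D)=1$. This forces $d\mid b$ and $(b,mD')=1$. Write $b=db'$. Then $\overline{x}\equiv D'\overline{b'}\pmod{m}$, and the Chinese remainder theorem gives
\begin{equation*}
    \G(b,c)=\chi(m)\,e\left(\frac{D'\overline{a}}{m}\right)\G_0(a,m), \qquad \G_0(a,m):=\sumstar_{x\bmod c_0}e\left(\frac{\overline{xm}}{c_0}\right)\chi\left(\frac{b-xD}{c_0}\right).
\end{equation*}
Since $D/(bc)=D'/(am)$, reciprocity gives the stated identity.

Up to a sign, $\G_0(a,m)$ is a product over $p^k\,\|\,c_0$ of sums
\begin{equation*}
    \sumstar_{\substack{x\bmod p^k\\xD'\equiv b'\bmod p^{k-1}}}e\left(\frac{n\overline{x}}{p^k}\right)\left(\frac{(b'-xD')/p^{k-1}}{p}\right)
\end{equation*}
with $p\nmid n$. For $k=1$, Weil's bound shows that this is at most $2p^{1/2}$ in absolute value. For $k\geq2$, the sum is either empty or runs over $x=x_0+p^{k-1}z$ with $z\bmod p$. In the latter case $\overline{x}\equiv\overline{x_0}-\overline{x_0}^2p^{k-1}z\pmod{p^k}$, and we get a Gauss sum of absolute value $p^{1/2}$.
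\end{proof}

\subsection{Proof of Theorem \ref{first_thm}}

\begin{proof}[Proof of \eqref{first_smooth_eq}]
Let $q\mid D$. Every term of $\Sigma(q)$ has $q\mid d$ and $d^2\mid bc$. By Lemmas \ref{weight_lemma} and \ref{char_lemma},
\begin{equation*}
    \Sigma(q)\lesssim\sum_{q\mid d\mid D}d^{\frac12}\sum_{n\neq0}\tau(|n|)\left|\Psi\left(\frac{d^2n}{X}\right)\right|\lesssim Xq^{-\frac32}.
\end{equation*}
Since $g(0)\ll T^2$, Lemma \ref{level_lemma} gives $\M_h\lesssim qT^2+(D/q)^{1/2}$. Put $q_0:=(D/T^4)^{1/3}\geq1$. Multiplying the prime factors of $D$ together one at a time, we find a divisor $q$ with $q_0P_D^{-2/3}\leq q\leq q_0P_D^{1/3}$. This choice proves the bound.
\end{proof}

\begin{proof}[Proof of \eqref{first_general_eq}]
Let $T\leq D^{1/6}$ and set
\begin{equation*}
    \Delta:=\min\left\{D^{\frac{5}{62}}T^{-\frac{8}{31}},\ D^{\frac{2}{21}}T^{-\frac37}\right\}\geq D^{\frac{1}{42}}, \qquad N:=\Delta^{\frac{16}{5}}.
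\end{equation*}
We must show that $\M_h\lesssim\sqrt{D}/\Delta$. The following inequalities hold:
\begin{equation}\label{param_eq}
    \Delta^{62}T^6\leq X^5, \qquad \Delta^{21}T^5\leq X^2, \qquad D^{\frac13}\Delta^{\frac{14}{3}}N\leq X, \qquad NT^2\leq\sqrt{D}/\Delta.
\end{equation}
The first two restate the definition of $\Delta$. The last two follow from $\Delta\leq D^{5/62}T^{-8/31}$ and $T\leq D^{1/6}$.

Let $k:=\lceil1/\eps\rceil$. Let $\mathcal{N}$ be the set of products $q=p_1\cdots p_k$ of primes $p_i\nmid D$ with $p_i\sim2^{i-1}N^{1/k}$. These numbers are squarefree and $\asymp N$. We may assume that $D$ is large, so that $|\mathcal{N}|\gtrsim N$. Summing Lemma \ref{level_lemma} over $q\in\mathcal{N}$ gives
\begin{equation*}
    \M_h\lesssim NT^2+\frac{T^2}{\sqrt{D}}\bigg|\sum_{q\in\mathcal{N}}\Sigma(q)\bigg|.
\end{equation*}
In view of \eqref{param_eq}, it remains to prove that $\sum_{q\in\mathcal{N}}\Sigma(q)\lesssim X/\Delta$.

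\smallskip
\noindent\textit{Separating the variables.} We apply Lemma \ref{char_lemma}. As $(q,D)=1$, we may write $m=qv_0$. We split the sum according to $c_0$, the sign of $b$, and a dyadic range $|a|\sim A$. We also insert a smooth dyadic partition of unity $W_0(v_0/V_0)$. Put $M:=NV_0$ and $Z:=AM$, so that $|bc|=d|a|m\asymp dZ$.

If $B$ is large enough, Lemma \ref{weight_lemma} shows that the pieces with $dZ>XD^\eps$ contribute $O(1)$ in total. There are $\lesssim1$ other pieces, since $D^\infty$ has $\lesssim1$ divisors up to $D^2$. We fix one of them.

On this piece, Lemma \ref{weight_lemma} and Mellin inversion write $\Psi(bc/X)$ as $\int\omega(t)(|a|m)^{it}\dd t$, with $\int|\omega(t)|(1+|t|)\dd t\lesssim1$. We also expand $\G_0(a,m)=\sum_{\psi\bmod c_0}\alpha_\psi(|a|)\psi(m)$. Each $\alpha_\psi$ is supported on the multiples of $c_0$ in $(A,2A]$ that are coprime to $D'$. Parseval's identity gives $\sum_\psi|\alpha_\psi(|a|)|^2\lesssim d$, and so by Cauchy--Schwarz
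\begin{equation}\label{alpha_eq}
    \sum_{\psi\bmod c_0}\norm{\alpha_\psi}_2\lesssim\left(c_0\cdot\frac{A}{c_0}\cdot d\right)^{\frac12}=(dA)^{\frac12}.
\end{equation}
We are left with the sums
\begin{equation*}
    \T_{\psi,t}:=\underset{(a,qv_0)=1}{\sum_{a\sim A}\sum_{q\in\mathcal{N}}\sum_{v_0}}\alpha_\psi(a)\,(\chi\psi)(qv_0)\,(aqv_0)^{it}\,W_0\left(\frac{v_0}{V_0}\right)e\left(\frac{\vartheta\,\overline{qv_0}}{a}\right), \qquad \vartheta=\mp D'.
\end{equation*}

For any $0\leq i\leq k$ we may put $u:=p_1\cdots p_i$ and $v:=p_{i+1}\cdots p_kv_0$. This writes $\T_{\psi,t}$ as $O(1)$ sums of the type studied in Section \ref{fractions_section}, with $UV\asymp M$ and coefficients $\beta_u,\gamma_v\lesssim1$. By choosing $i$, we can take $U$ within a factor $D^{O(\eps)}$ of any given number $U_0$ with $1\leq U_0\lesssim N$.

Let $\sigma:=X/(d^{1/2}Z)$ and $\Delta_0:=\Delta/\sigma$. We will show that
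\begin{equation}\label{goal_eq}
    \T_{\psi,t}\lesssim(1+|t|)\norm{\alpha_\psi}_2A^{\frac12}M\Delta_0^{-1}.
\end{equation}
By \eqref{alpha_eq}, the piece is then $\lesssim d^{1/2}Z/\Delta_0=X/\Delta$, as required.

\smallskip
\noindent\textit{Choosing the factorization.} We may assume that $\Delta_0\geq1$, since otherwise \eqref{goal_eq} is trivial. From $dZ\lesssim X$ we get $d^{1/2}\lesssim\sigma$. Hence $\sigma\gtrsim1$ and $Z\gtrsim X\sigma^{-2}$, while $y:=1+D'/Z\lesssim T^2\sigma$. So \eqref{param_eq} implies
\begin{equation}\label{param0_eq}
    \Delta_0^{62}y^3\lesssim Z^5, \qquad \Delta_0^{21}y^{\frac52}\lesssim Z^2, \qquad D^{\frac13}\Delta_0^{\frac{14}{3}}N\lesssim Z.
\end{equation}
The four cases below cover all possibilities. In the last three we exhibit an admissible quantity that is $\lesssim\Delta_0^{-2}$.

\begin{itemize}[leftmargin=*, align=left]
    \item[\textit{Case 1:}] $A\leq\Delta_0^2$.

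    Fix $a$ and expand $e(\vartheta\,\overline{qv_0}/a)$ in characters $\psi'(qv_0)$ modulo $a$. The coefficients are at most $a^{1/2}/\varphi(a)$ in absolute value. Since $c_0\mid a$ and $a<D$, the character $\chi\psi\psi'$ modulo $Da$ is not principal. By Mellin inversion and the Weyl bound in Lemma \ref{known_lemma}, the sum over $v_0$ is $\lesssim(1+|t|)V_0^{1/2}(DA)^{1/6}$. Since $a\lesssim N$, orthogonality shows that the sum over $q$ has mean square $\lesssim N^2/a$ over $\psi'$. Thus
    \begin{equation*}
        \T_{\psi,t}\lesssim(1+|t|)\norm{\alpha_\psi}_2A^{\frac12}NV_0^{\frac12}(DA)^{\frac16}=(1+|t|)\norm{\alpha_\psi}_2A^{\frac12}M\left(\frac{D^{1/3}A^{4/3}N}{Z}\right)^{\frac12}.
    \end{equation*}
    The third inequality in \eqref{param0_eq} gives \eqref{goal_eq}.

    \item[\textit{Case 2:}] $A\geq\Delta_0^2$ and $M^3\geq\Delta_0^8Z$.

    Take $U_0=\Delta_0^2$. Then $A^{1/2}U_0/M=Z^{1/2}\Delta_0^2M^{-3/2}\leq\Delta_0^{-2}$, so $\E_1\lesssim\Delta_0^{-2}$.

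    \item[\textit{Case 3:}] $M\leq y^{1/2}\Delta_0^5$.

    Take $U_0=\Delta_0^2$. By the second inequality in \eqref{param0_eq},
    \begin{equation*}
        \frac{(yU_0M)^{1/2}}{A}=\frac{y^{1/2}\Delta_0M^{3/2}}{Z}\leq\frac{y^{5/4}\Delta_0^{17/2}}{Z}\lesssim\Delta_0^{-2},
    \end{equation*}
    so $\E_2\lesssim\Delta_0^{-2}$.

    \item[\textit{Case 4:}] $M\geq y^{1/2}\Delta_0^5$ and $M^3\leq\Delta_0^8Z$.

    Take $U_0=\Delta_0^2\max\{1,M/A\}$. The first inequality in \eqref{param0_eq} gives $Z\gtrsim\Delta_0^{62/5}$. Hence $M/A=M^2/Z\leq\Delta_0^{16/3}Z^{-1/3}\lesssim\Delta_0^{6/5}$, and $U_0\lesssim N$ as needed. The first two terms of $\E_3$ are $\lesssim\Delta_0^{-2}$ by construction. If $M\leq A$, the third is $\lesssim y^{1/2}\Delta_0^3/M\leq\Delta_0^{-2}$. If $M>A$, it is
    \begin{equation*}
        \lesssim\frac{y^{1/2}\Delta_0^3M^2}{Z^{3/2}}\leq\frac{y^{1/2}\Delta_0^{25/3}}{Z^{5/6}}\lesssim\Delta_0^{-2},
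    \end{equation*}
    again by the first inequality in \eqref{param0_eq}. \qedhere
\end{itemize}
\end{proof}

\section{Variance for closed geodesics}

We can now state the main result in full. Corollary \ref{main_cor} follows from it, because $R_D\geq D^{-31/81}$ always, and $R_D\geq D^{-1/3-\delta/3}$ when $P_D\leq D^\delta$.

\begin{theorem}\label{main_thm}
    Let $D>1$ be a squarefree fundamental discriminant with largest prime factor $P_D$, and let $R_D=\max\{D^{-31/81},(DP_D)^{-1/3}\}$. For all $0\leq r<R\leq R_D$ and $\eps>0$,
    \begin{equation*}
        \Var(r,R;\Lambda_D)=\frac{64\sqrt{D}L(1,\chi)R^3}{\pi}\mathbf{G}\left(\frac rR\right)\left(1+O_\eps\left(D^\eps\left(\frac{R}{R_D}\right)^{\frac12}\right)\right).
    \end{equation*}
\end{theorem}

\begin{remark}
    The implied constant is ineffective, since we use Siegel's bound $L(1,\chi)\gg D^{-\eps}$.
\end{remark}

\subsection{The mixed moment}

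\begin{theorem}\label{mixed_thm}
    For all $T\geq1$ we have $\M(T)\ll(DT)^\eps\left(T/R_D+T^2\right)$.
\end{theorem}

\begin{proof}
We first prove the bound with $D^{31/81}$ in place of $1/R_D$. For $T\leq D^{4/81}$ and for $T\geq D^{1/8}$, it follows from \eqref{HR_eq}. In the remaining range, H\"older's inequality, \eqref{known_eq}, and \eqref{first_general_eq} give
\begin{equation*}
    \M(T)\leq\M_1(T)^{\frac58}\M_3(T)^{\frac18}\bigg(\int_{|t_f|\leq T}L(f)^4\dd\nu(f)\bigg)^{\frac14}\lesssim T\left(D^{\frac{12}{31}}T^{-\frac{11}{124}}+D^{\frac{127}{336}}T^{\frac{1}{56}}\right).
\end{equation*}
The first term in the parentheses decreases with $T$ and equals $D^{31/81}$ at $T=D^{4/81}$. For $T\leq D^{1/8}$, the second is at most $D^{73/192}<D^{31/81}$.

Next we prove the bound with $(DP_D)^{1/3}$. For $T\geq D^{1/4}$ it follows from \eqref{HR_eq}. For smaller $T$, the last bound in \eqref{known_eq} and \eqref{first_smooth_eq} give $\M(T)\lesssim T^{1/3}\M_1(T)\lesssim(DP_D)^{1/3}T$.
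\end{proof}

From now on $\rho:=D^{-1/4}$, so that $R\leq R_D\leq\rho$. Lemma \ref{spectral_lemma} and Theorem \ref{mixed_thm}, applied on dyadic ranges, give
\begin{equation}\label{ball_eq}
    \Var(0,\rho;\Lambda_D)\lesssim\sqrt{D}\left(\frac{\rho^4}{R_D}+\rho^3\right)\ll\frac{\sqrt{D}\rho^4}{R_D}.
\end{equation}

\subsection{Asymptotics for the main term}

Let $\mathcal{Q}_D$ be the set of integral binary quadratic forms $Q=[a,b,c]$ of discriminant $D$. For $w\in\H$, put
\begin{equation*}
    x_Q(w):=\frac{a|w|^2+b\Re w+c}{\sqrt{D}\,\Im w}.
\end{equation*}
Then $|x_Q(w)|$ is the hyperbolic sine of the distance from $w$ to the geodesic $S_Q$ joining the roots of $Q$. An isometry takes $Q/\sqrt{D}$ to $[0,1,0]$. In the coordinates $w=e^s(x+i)/\sqrt{1+x^2}$ we then have $x_Q(w)=x$ and $d\mu=dx\dd s$.

By the hyperbolic Pythagorean theorem, $S_Q$ meets the ball of radius $z$ centered at $w$ in a segment of length $F_z(x_Q(w))$. Here
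\begin{equation*}
    F_z(x):=2\arccosh\left(\frac{\cosh z}{\sqrt{1+x^2}}\right) \quad \text{for }|x|\leq\sinh z,
\end{equation*}
and $F_z(x):=0$ otherwise. The same theorem shows that $\int F_z(x)\dd x$ is the area of the ball.

For a bounded even function $\phi$ with compact support, let $\mathcal{P}[\phi](w):=\sum_{Q\in\mathcal{Q}_D}\phi(x_Q(w))$. Unfolding gives $\int_{\Gamma\backslash\H}\mathcal{P}[\phi]\dd\mu=\mathcal{L}\int\phi$. With $F:=F_R-F_r\geq0$, it also gives
\begin{equation*}
    \sum_{\mathcal{C}\in\Lambda_D}\ell(\mathcal{C}\cap A_{r,R}(w))=\mathcal{P}[F](w), \qquad \mathfrak{m}:=\int_\R F(x)\dd x=\mu(A_{r,R}).
\end{equation*}
The following is a quantitative form of \cite[Lemma 8]{dF}.

\begin{lemma}\label{main_term_lemma}
    We have $\norm{F}_2^2=\frac{16}{3}R^3\,\mathbf{G}(r/R)(1+O(R^2))$.
\end{lemma}

\begin{proof}
For $\sinh z>|x|$, the derivative of $2(\sinh^2z-x^2)^{1/2}$ in $z$ is $\cosh z$ times that of $F_z(x)$. Integrating over $r\leq z\leq R$ gives
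\begin{equation*}
    F(x)=2\left(\sqrt{(\sinh^2R-x^2)_+}-\sqrt{(\sinh^2r-x^2)_+}\right)(1+O(R^2)).
\end{equation*}
Hence $\norm{F}_2^2=\frac{16}{3}R^3\,\mathbf{G}(\sinh r/\sinh R)(1+O(R^2))$. With $w:=r/R$ we have $\sinh r/\sinh R=w+O(R^2(1-w))$. We conclude using $\mathbf{G}'(w)\ll\mathbf{G}(w)/(1-w)$, which follows from \cite[Lemma 3 and Remark 2]{dF}.
\end{proof}

\subsection{Pairs of geodesics}

We decompose $F=F^\flat+F^\sharp$, where $F^\flat:=\mathfrak{m}F_\rho/\mu(A_{0,\rho})$. Both parts are even and supported on $|x|\leq2\rho$, and
\begin{equation}\label{parts_eq}
    \int_\R F^\sharp(x)\dd x=0, \qquad \lVert F^\sharp\rVert_1\leq2\mathfrak{m}, \qquad 0\leq F^\flat\ll\frac{\mathfrak{m}}{\rho}, \qquad \mathfrak{m}^2\ll R\norm{F}_2^2.
\end{equation}
The last bound is the Cauchy--Schwarz inequality.

For $Q=[a,b,c]$ and $Q'=[a',b',c']$, let $\langle Q,Q'\rangle:=bb'-2ac'-2a'c$. Let $\mathcal{R}(n)$ be the number of $\Gamma$-orbits of pairs in $\mathcal{Q}_D^2$ with $\langle Q,Q'\rangle=n$. Since $D$ is squarefree, \cite[Corollary 3.5]{ELMV} gives
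\begin{equation}\label{pairs_eq}
    \mathcal{R}(n)\ll\max\{D,|n|\}^\eps \qquad \text{for } n\neq\pm D.
\end{equation}

\begin{lemma}\label{pairs_lemma}
    We have $\displaystyle\int_{\Gamma\backslash\H}\mathcal{P}[F^\sharp]^2\dd\mu=2\mathcal{L}\norm{F}_2^2\left(1+O\left(D^\eps(R/\rho)^{1/2}\right)\right)$.
\end{lemma}

\begin{proof}
We expand the square and unfold. The pairs with $Q'=\pm Q$ contribute $2\mathcal{L}\lVert F^\sharp\rVert_2^2$. By \eqref{parts_eq} we have $\lVert F^\flat\rVert_2^2\ll\mathfrak{m}^2/\rho\ll(R/\rho)\norm{F}_2^2$. So these pairs give the main term, with an acceptable error.

Every other pair has trivial stabilizer. Let $\lambda:=\langle Q,Q'\rangle/D$ and $\theta:=|1-\lambda^2|^{1/2}$. In the coordinates attached to $Q$, we have $Q'/\sqrt{D}=[\alpha,\lambda,\gamma]$ with $4\alpha\gamma=\lambda^2-1$. If $\theta=0$, then $Q$ and $Q'$ share a root. As they are irreducible over $\Q$, this forces $Q'=\pm Q$. So $\theta\neq0$, and after translating $s$, the function $x':=x_{Q'}(w)$ is
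\begin{equation*}
    x'=\lambda x+\sqrt{1+x^2}\,(\alpha e^s+\gamma e^{-s})=\lambda x\pm\theta\sqrt{1+x^2}\times
    \begin{cases}
        \sinh s&\text{if }|\lambda|<1,\\
        \cosh s&\text{if }|\lambda|>1.
    \end{cases}
\end{equation*}
The orbit of the pair contributes $I(\lambda):=\iint F^\sharp(x)F^\sharp(x')\dd x\dd s$. The sign is immaterial because $F^\sharp$ is even. For $|n|\leq2D$ and $\lambda=n/D$, note that $\theta\asymp(l/D)^{1/2}$ with $l:=\big||n|-D\big|\geq1$.

\begin{itemize}[leftmargin=*, align=left]
    \item[\textit{Case 1:}] $|\lambda|<1$.

    Put $\kappa:=x^2+x'^2-2\lambda xx'\geq0$. Changing variables from $s$ to $x'$ gives
    \begin{equation*}
        I(\lambda)=\iint\frac{F^\sharp(x)F^\sharp(x')}{\sqrt{\theta^2+\kappa}}\dd x\dd x'.
    \end{equation*}
    This is $\ll\mathfrak{m}^2/\theta$. We also have $(\theta^2+\kappa)^{-1/2}=\theta^{-1}-\frac12\kappa\theta^{-3}+O(\rho^4\theta^{-5})$. The first two terms integrate to zero, because $\int F^\sharp(x)\dd x=\int xF^\sharp(x)\dd x=0$. Hence $I(\lambda)\ll\mathfrak{m}^2\min\{\theta^{-1},\rho^4\theta^{-5}\}$, and summing over $l$ gives
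    \begin{equation*}
        \sum_{|n|<D}|I(n/D)|\ll D\rho\,\mathfrak{m}^2.
    \end{equation*}

    \item[\textit{Case 2:}] $|\lambda|>1$.

    Here $\theta\leq|x'|+|\lambda x|$. For large $D$, it follows that $I(\lambda)=0$ unless $|\lambda|\leq2$ and $\theta\ll\rho$. This leaves $O(D\rho^2)$ values of $n$. For fixed $|x|\leq2\rho$, the set of $s$ with $|x'|\leq2\rho$ has measure $\ll\log(2+\rho/\theta)\ll\log D$. The same holds with the roles of $Q$ and $Q'$ exchanged.

    Now substitute $F^\sharp=F-F^\flat$ in $I(\lambda)$. By \eqref{parts_eq}, the three terms that involve $F^\flat$ are $\lesssim\mathfrak{m}^2/\rho$. The remaining term vanishes unless $\theta\ll R$, which leaves $O(DR^2)$ values of $n$. It is $\lesssim\norm{F}_2^2$, since $2F(x)F(x')\leq F(x)^2+F(x')^2$. Therefore
    \begin{equation*}
        \sum_{|n|>D}|I(n/D)|\lesssim D\rho\,\mathfrak{m}^2+DR^2\norm{F}_2^2.
    \end{equation*}
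\end{itemize}

By \eqref{parts_eq} and \eqref{pairs_eq}, the pairs with $Q'\neq\pm Q$ contribute $\lesssim DR\rho\norm{F}_2^2$ in total. Since $\mathcal{L}\gtrsim\sqrt{D}=\rho^{-2}$, this is $\lesssim(R/\rho)\mathcal{L}\norm{F}_2^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm}}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Recall that $\mu(\Gamma\backslash\H)=\pi/3$. The function $\mathcal{P}[F^\sharp]$ has mean zero. The function $\mathcal{P}[F^\flat]$ is $\mathfrak{m}/\mu(A_{0,\rho})$ times the length of $\Lambda_D$ in a ball of radius $\rho$. The triangle inequality in $L^2(\Gamma\backslash\H)$ therefore gives
\begin{equation*}
    \left|\Var(r,R;\Lambda_D)^{\frac12}-\bigg(\frac3\pi\int_{\Gamma\backslash\H}\mathcal{P}[F^\sharp]^2\dd\mu\bigg)^{\frac12}\right|\leq\frac{\mathfrak{m}}{\mu(A_{0,\rho})}\Var(0,\rho;\Lambda_D)^{\frac12}.
\end{equation*}
By \eqref{ball_eq} and \eqref{parts_eq}, the square of the right side is $\lesssim\sqrt{D}\,\mathfrak{m}^2/R_D\lesssim(R/R_D)\mathcal{L}\norm{F}_2^2$. Since $R\leq R_D\leq\rho$, Lemma \ref{pairs_lemma} now gives
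\begin{equation*}
    \Var(r,R;\Lambda_D)=\frac6\pi\mathcal{L}\norm{F}_2^2\left(1+O\left(D^\eps\left(\frac{R}{R_D}\right)^{\frac12}\right)\right).
\end{equation*}
Inserting $\mathcal{L}=2\sqrt{D}L(1,\chi)$ and Lemma \ref{main_term_lemma} completes the proof.
\end{proof}

\section{Limitations and connections to subconvexity}\label{limitations_section}

The deduction of Theorem \ref{main_thm} from Theorem \ref{mixed_thm} uses nothing about $R_D$ except that $R_D\leq D^{-1/4}$. Any better bound for $\M(T)$ thus extends the range of $R$, for all annuli at once, as far as $D^{-1/4-\delta}$. In particular, the generalized Lindel\"of hypothesis implies \eqref{conj_eq} for $R\leq D^{-1/4-\delta}$.

As shown in \cite[Section 6]{dF}, the asymptotic \eqref{conj_eq} for balls of radius $D^{-1/3+\delta}$ would give a sub-Weyl bound for $L(\frac12,f\otimes\chi)$ whenever $f$ is fixed and $L(\frac12,f)\neq0$. The natural unconditional target is therefore the range $R\leq D^{-1/3-\delta}$. Theorem \ref{main_thm} attains it when $P_D=D^{o(1)}$, but for general $D$ we fall short by $4/81$ in the exponent.

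The loss occurs at $T=D^{4/81}$, for the sums of Kloosterman fractions with $A=D^{34/81}$ and $M=D^{39/81}$. There the bounds $\E_1$ and $\E_3$ coincide. If \eqref{first_smooth_eq} held without the factor $P_D^{1/3}$, the argument above would give the exponent $1/3$ for every $D$. For prime $D$ we do not know how to prove this.

\end{document}
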